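\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lim}{Lim}
\begin{document}

\title[Conjugacy of actions with faithful Connes--Takesaki modules]{Conjugacy of Actions on AFD Factors with Faithful Connes--Takesaki Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a faithful Connes--Takesaki module determines an action of a locally compact group on an approximately finite dimensional (AFD) factor up to conjugacy if and only if the module, twisted by the modular function of the group, is dissipative. Otherwise there are continuum many conjugacy classes. Two flows with the same faithful module are always conjugate up to an arbitrarily small bounded perturbation of the generator. When the module is not dissipative, such perturbations realize every AFD von Neumann algebra as a fixed point algebra, and conjugacy is not classifiable by countable structures.
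\end{abstract}
\maketitle

\section{Introduction}
By the work of Connes \cite{C2} and Haagerup \cite{H}, two flows on the AFD factor of type $\II_\infty$ which scale the trace at the same non-zero rate are conjugate. Shimada \cite{Sh} extended this theorem to every AFD factor: two flows with the same faithful Connes--Takesaki module are strongly cocycle conjugate. His conclusion is weaker than in the trace-scaling case, because it allows a perturbation by a strongly continuous cocycle. In this paper we decide exactly when the cocycle can be removed, and we do so for all locally compact groups. For flows, we also show how small the cocycle can be made, and what happens when it cannot be removed.

\begin{maintheo}
\textup{(Theorems \ref{main1} and \ref{main2})} Let $M$ be an AFD factor of type $\II_\infty$ or $\III$ with flow of weights $(C,\theta)$. Let $G$ be a second countable locally compact group with modular function $\Delta$, and let $\beta$ be a faithful action of $G$ on $C$ which commutes with $\theta$.

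\textup{(1)} The actions of $G$ on $M$ with module $\beta$ are all conjugate if and only if the action $\check\beta_g:=\beta_g\circ\theta_{\log\Delta(g)}$ is dissipative. Otherwise they form continuum many conjugacy classes.

\textup{(2)} If $G=\R$, any two flows with module $\beta$ become conjugate after adding to one of the generators a derivation $i[h,\cdot\,]$, where $h=h^*\in M$ has arbitrarily small norm.

\textup{(3)} If $G=\R$ and $\beta$ is not dissipative, every flow with module $\beta$ has arbitrarily small perturbations of this kind with any prescribed AFD fixed point algebra. Conjugacy of these flows is not classifiable by countable structures.
\end{maintheo}

Nothing is lost by the assumption on the type, since the automorphisms of the other factors have trivial modules.

Let us recall what was known about conjugacy. Besides the trace-scaling case, there is Izumi's theorem \cite{I} that cocycle conjugacy implies conjugacy for actions of compact groups with faithful modules. Yamanouchi \cite[Corollary 8.2]{Y} obtained conjugacy under integrability assumptions on the actions and on the module (see \cite[Section 5.2]{Sh}). The ``if'' part of (1) is close to these results. In the opposite direction, Shimada \cite[Section 5.2]{Sh} constructed two non-conjugate flows with module $\beta$ when $\beta$ has an invariant measure and its discrete spectrum is not $\R$. Statement (1) closes the gap between the positive and the negative results, with no invariant measure and no restriction on the group. The twist by $\Delta$ is the one which appears in the core of a crossed product \cite[Section 2]{MT}.

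Statement (2) contains the classification theorem of \cite{Sh}, which is one of the inputs of its proof. In the strong topology, cocycles are known to be approximated by coboundaries for Rohlin flows (Masuda--Tomatsu \cite{MT}) and for flows with full Connes spectrum on $\II_1$ factors. The latter result is a step in Houdayer and Marrakchi's classification of such flows on the AFD $\II_1$ factor \cite{HM}. Our approximation is in norm. Its model is Connes and Takesaki's uniform comparison of weights of infinite multiplicity \cite[Chapter II]{CT}. The closest precedents of (3) are due to Marrakchi--Vaes \cite{MV}, who found ergodic states on $\III_1$ factors and ergodic cocycle perturbations of outer actions of infinite discrete amenable groups on $\II_1$ factors, and to Kerr--Li--Pichot \cite{KLP}, who proved turbulence for trace-preserving actions.

We now describe the proofs. If $\check\beta$ is dissipative, a copy of $L^\infty(G)$ splits off from the core, and what remains is a trace-scaling flow. If it is not, we modify the model action of Sutherland--Takesaki \cite{ST} so that its fixed point algebra becomes abelian. Here we use the idea, due to Schmidt--Walters \cite{SW}, that a mixing extension of a conservative action has no new invariant elements. For (2), we improve strongly almost invariant elements to an isometry which is almost invariant in norm, and then use the absorption argument of Voiculescu's theorem \cite{V}. For (3), we use Baire category as in \cite{MV}. The main point there is an averaging lemma. By Haagerup--St\o rmer's theory \cite{HS}, recurrence of the module lets us move $J$ translates of a state under one functional of mass $o(J)$, and a law of large numbers in the predual follows.

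Finally, we note that (1) rests on the classification of AFD factors, and that we prove (2) and (3) only for flows.

\section{Preliminaries}
Von Neumann algebras have separable preduals, and groups are second countable and locally compact. We use the left Haar measure, with $\int f(gh)\,dg=\Delta(h)^{-1}\int f(g)\,dg$.

\subsection{Connes--Takesaki module}
We write $\tilde M$ for the core of a von Neumann algebra $M$, $\tau$ for its canonical trace and $\theta$ for the dual flow, so that $\tau\circ\theta_s=e^{-s}\tau$ and $M=\tilde M^\theta$. Each automorphism $\alpha$ of $M$ has a canonical extension $\tilde\alpha$, which preserves $\tau$ and commutes with $\theta$. The module $\md(\alpha)$ is the restriction of $\tilde\alpha$ to the center $C$ of $\tilde M$. If $M$ is a factor, $\theta$ is ergodic on $C$. We use the following known results.

\begin{theo}\label{known}
Let $N$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$ and a flow $\theta$ such that $\tau\circ\theta_s=e^{-s}\tau$.

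\textup{(a) (\cite{CT}, \cite[Chapter XII]{T})} The algebra $N$ contains a unital copy of $L^\infty(\R)$ on which $\theta$ acts by translation. If $\theta$ is centrally ergodic, $(N,\tau,\theta)$ is isomorphic to the core of the factor $N^\theta$, and every automorphism which preserves $\tau$ and commutes with $\theta$ is the canonical extension of its restriction to $N^\theta$.

\textup{(b)} Given two such centrally ergodic systems on AFD algebras of type $\II_\infty$, every equivariant isomorphism of their centers extends to an equivariant trace-preserving isomorphism of the algebras.
\end{theo}

In view of (a), statement (b) is the classification of AFD factors \cite{C1,Kr,C2,H} together with the surjectivity of the module map \cite{ST}. Recall also that an automorphism of an AFD factor is approximately inner if and only if its module is trivial \cite[Theorem 1]{KST}.

\begin{theo}\label{HS}
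\textup{(Haagerup--St\o rmer \cite{HS})} Let $M$ be a factor of type $\II_\infty$ or $\III$. There is a map $M_*^+\ni\varphi\mapsto\hat\varphi\in C_*^+$ with $\hat\varphi(1)=\varphi(1)$, $\widehat{\varphi\circ\alpha}=\hat\varphi\circ\md(\alpha)$ and
\[ \inf_{w\in U(M)}\|\varphi\circ\Ad w-\psi\|=\|\hat\varphi-\hat\psi\|. \]
Its range consists of all $\chi\in C_*^+$ with $\chi\circ\theta_s\geq e^{-s}\chi$ for $s\geq0$.
\end{theo}

\subsection{Dissipative actions}\label{hopf}
An action $\kappa$ of $G$ on $C=L^\infty(X)$ is \emph{dissipative} if there is a measurable $f:X\to[0,\infty)$ with $\int_G\kappa_g(f)\,dg=1$. A flow is dissipative exactly when it is a translation on a space $\R\times Y$.

Call $a\in C_+$ \emph{integrable} if $\int\kappa_g(a)\,dg$ is bounded, and let $e$ be the supremum of the supports of these integrals. By exhaustion, $\kappa$ is dissipative on $Ce$. The projection $e$ is fixed by every automorphism commuting with $\kappa$. So if $\kappa$ commutes with an ergodic flow, then either $\kappa$ is dissipative or $0$ is its only integrable element. In the second case we call $\kappa$ \emph{conservative}.

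If a conservative flow $\beta$ commutes with an ergodic flow, then each $\beta_K$, $K>0$, is a conservative transformation. Indeed, otherwise its dissipative part would be everything. There would be a projection $p$ with $\sum_{k\in\Z}\beta_{kK}(p)=1$, and then $\int\beta_t(p)\,dt=K$.

\subsection{Cocycles}\label{cocycles}
Let $\alpha$ be a flow on a von Neumann algebra $B$. The cocycles, that is, the strongly continuous unitary paths with $u_{s+t}=u_s\alpha_s(u_t)$, form a Polish space $Z^1(\alpha)$ for locally uniform strong convergence. Put $\alpha^u_t=\Ad u_t\circ\alpha_t$. The unitary group acts on $Z^1(\alpha)$ by $(w\cdot u)_t=wu_t\alpha_t(w^*)$, and $\alpha^{w\cdot u}=\Ad w\circ\alpha^u\circ\Ad w^*$. We represent $B$ standardly and fix a cyclic and separating unit vector $\xi$. The topology of $Z^1(\alpha)$ is given by the metric
\[ d(u,v)=\Big(\int_\R e^{-|t|}\|(u_t-v_t)\xi\|^2\,dt\Big)^{1/2} \]
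(see the Appendix).

For $h=h^*\in B$, let $u^h$ be the unique solution of $u_t=1+i\int_0^tu_s\alpha_s(h)\,ds$. It is a cocycle with $\|u^h_t-1\|\leq\|h\||t|$. The generator of $\alpha^h:=\alpha^{u^h}$ is that of $\alpha$ plus $i[h,\cdot\,]$. Conversely, a cocycle $c$ with $\|c_t-1\|\leq\ep|t|$ is of the form $u^h$ with $\|h\|\leq\ep$. To see this, let $ih$ be a weak* cluster point of $(c_r-1)/r$ as $r\downarrow0$. Then $h=h^*$, and $\int_0^tc_s\alpha_s((c_r-1)/r)\,ds=r^{-1}\int_0^t(c_{s+r}-c_s)\,ds$ tends to $c_t-1$.

For $\psi\in B_*$ we have
\begin{equation}\label{mean}
\|\psi|_{B^\alpha}\|=\inf_{T>0}\Big\|\frac1T\int_0^T\psi\circ\alpha_t\,dt\Big\|=\lim_{T\to\infty}\Big\|\frac1T\int_0^T\psi\circ\alpha_t\,dt\Big\|,
\end{equation}
because weak* cluster points of averages of contractions over longer and longer intervals are invariant. The same holds for a single automorphism.

\subsection{Rohlin flows}
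A flow $\alpha$ on a factor $M$ has the \emph{Rohlin property} if for each $p\in\R$ there are unitaries $z_n\in M$ such that $\|[z_n,\varphi]\|\to0$ for all $\varphi\in M_*$ and $\alpha_t(z_n)-e^{-ipt}z_n\to0$ strongly*, locally uniformly in $t$. This is the sequential form of \cite[Definition 4.1]{MT}. The property passes to cocycle perturbations.

\begin{theo}\label{shimada}
\textup{(Shimada \cite{Sh}, using Masuda--Tomatsu \cite{MT})} Let $\alpha$ and $\alpha'$ be flows on an AFD factor with the same faithful module. Then they have the Rohlin property, and $\sigma\circ\alpha'_t\circ\sigma^{-1}=\alpha^u_t$ for an approximately inner automorphism $\sigma$ and some $u\in Z^1(\alpha)$.
\end{theo}

We use the Rohlin property through the following form of the Shapiro type argument of \cite{Ki,MT}. Let $H$ be a separable Hilbert space, put $B=M\ot B(H)$, and write $\alpha$ also for $\alpha\otimes\id$. Fix $S>0$ and take $(z_n)$ as above for $p=2\pi/S$. For $m\geq1$, put $r_j=jS/m$. For $0\leq j<m$, let $e_j=e_j^{m,n}\in M\otimes1$ be the spectral projection of $z_n$ for the arc $\{e^{2\pi ir/S}\mid r_j\leq r<r_{j+1}\}$.

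A \emph{profile} is an $S$-periodic map $F$ from $\R$ to the unit ball of $B$ which is strongly* continuous except at finitely many points of each period. It defines a contraction
\[ X(F)=\sum_je_jF(r_j)e_j. \]
If $F$ takes values in the unitary group of a von Neumann subalgebra $A\supset M\otimes1$, we write $F(r_j)=\exp(ia_j)$ with $a_j=a_j^*\in A$ and put
\[ W(F)=\exp\Big(i\sum_je_ja_je_j\Big)\in U(A). \]
These elements depend on $m$ and $n$. We write $\Lim$ for $\lim_{m\to\infty}\lim_{n\to\infty}$.

\begin{lemm}\label{tower}
\textup{(a)} For fixed $m$ and $n\to\infty$, the sequence $e_j$ is centralizing in $B$ and tends weakly to $1/m$. Both $e_j-\alpha_{r_j}(e_0)$ and $W(F)-\sum_jF(r_j)e_j$ tend to $0$ strongly*.

\textup{(b)} Let $\Pi$ be a $*$-polynomial, with coefficients in $B$, in finitely many elements of the form $\alpha_t(X(F))$ or $\alpha_t(W(F))$. Let $\Pi(r)$ be obtained by replacing each of them by $\alpha_t(F(r-t))$. Then for every vector $\zeta$,
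\[ \Lim\|\Pi\zeta\|^2=\frac1S\int_0^S\|\Pi(r)\zeta\|^2\,dr. \]
\end{lemm}

The proof is in the Appendix. By dominated convergence, $\Lim$ commutes with the integrals over $t$ which appear below.

\section{Main Results}
Let $M$ be an AFD factor of type $\II_\infty$ or $\III$ with flow of weights $(C,\theta)$. Every action on $C$ which commutes with $\theta$ is the module of an action on $M$ \cite{ST}.

\begin{theo}\label{main1}
Let $\beta$ be a faithful action of $G$ on $C$ commuting with $\theta$, and put $\check\beta_g=\beta_g\circ\theta_{\log\Delta(g)}$.

\textup{(1)} If $\check\beta$ is dissipative, any two actions of $G$ on $M$ with module $\beta$ are conjugate by an approximately inner automorphism.

\textup{(2)} Otherwise, there are continuum many pairwise non-conjugate actions with module $\beta$, all of which are cocycle perturbations of one action.
\end{theo}

\begin{theo}\label{main2}
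Let $\alpha$ be a flow on $M$ with faithful module $\beta$, and let $\ep>0$.

\textup{(1)} For every flow $\alpha'$ with module $\beta$, there are an approximately inner automorphism $\sigma$ and $h=h^*\in M$ with $\|h\|\leq\ep$ such that $\sigma\circ\alpha'_t\circ\sigma^{-1}=\alpha^h_t$ for all $t$.

\textup{(2)} Suppose that $\beta$ is not dissipative. For every AFD von Neumann algebra $P$, there is $h=h^*\in M$ with $\|h\|\leq\ep$ and $M^{\alpha^h}\cong P$. Moreover, conjugacy of flows with module $\beta$ is not Borel reducible to isomorphism of countable structures.
\end{theo}

Fixed point algebras of flows on $M$ are injective, so the range in (2) is the largest possible. From (1) we get a zero--two law.

\begin{cor}
Let $\alpha$ and $\alpha'$ be flows on $M$ with faithful modules, and let $T>0$. Then
\[ \inf_{\sigma\in\mathrm{Aut}(M)}\ \sup_{|t|\leq T}\|\sigma\circ\alpha'_t\circ\sigma^{-1}-\alpha_t\| \]
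is $0$ if the modules are conjugate by an automorphism of $C$ commuting with $\theta$, and is $2$ otherwise.
\end{cor}
\begin{proof}
In the first case, lift the automorphism by Theorem \ref{known} and apply Theorem \ref{main2} (1). Conversely, if the supremum is less than $2$ for some $\sigma$, the two automorphisms differ by an inner one for $|t|\leq T$ \cite{KR}. So $\md(\sigma)$ conjugates the modules.
\end{proof}

By Theorem \ref{shimada}, Theorem \ref{main2} follows at once from the next two theorems, in which the factor need not be AFD.

\begin{theo}\label{small}
Let $\alpha$ be a Rohlin flow on an infinite factor $M$. For every $u\in Z^1(\alpha)$ and $\ep>0$, there are $w\in U(M)$ and $h=h^*\in M$ with $\|h\|\leq\ep$ and $u=w\cdot u^h$.
\end{theo}

\begin{theo}\label{wild}
Let $\alpha$ be a Rohlin flow with conservative module on a factor $M$ of type $\II_\infty$ or $\III$.

\textup{(1)} Every AFD von Neumann algebra is isomorphic to $M^{\alpha^u}$ for some $u\in Z^1(\alpha)$.

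\textup{(2)} The relation ``$\alpha^u$ is conjugate to $\alpha^v$'' on $Z^1(\alpha)$ has meager classes and is not Borel reducible to isomorphism of countable structures.
\end{theo}

\section{The Proof of Main Results}

\subsection{Dissipative modules}
Both parts of Theorem \ref{main1} use the following lemma, which explains the twist by $\Delta$.

\begin{lemm}\label{trace}
Let $(N,\tau,\theta)$ be as in Theorem \ref{known}. Let $\kappa$ be an action of $G$ on $N$ which commutes with $\theta$, is dissipative on the center, and satisfies $\tau\circ\kappa_g=\Delta(g)^{-1}\tau$. Put $Q=N^\kappa$ and $E(a)=\int\kappa_g(a)\,dg$ for $a\geq0$. Then there is a faithful normal semifinite trace $\tau_Q$ on $Q$ with $\tau=\tau_Q\circ E$ and $\tau_Q\circ\theta_s=e^{-s}\tau_Q$.
\end{lemm}
\begin{proof}
Take $f\geq0$ affiliated with the center such that $E(f)=1$, and put $\tau_Q(x)=\tau(fx)$. This is a normal trace, and it is faithful because $x=E(fx)$. For $a\geq0$,
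\[ \tau_Q(E(a))=\int\tau(f\kappa_g(a))\,dg=\int\Delta(g)^{-1}\tau(\kappa_{g^{-1}}(f)a)\,dg=\tau(a). \]
Choose $0\leq a_i\uparrow1$ with $\tau(fa_i)<\infty$. Then the elements $E(fa_i)$ have finite trace and increase to $1$, so $\tau_Q$ is semifinite. Finally, $\tau_Q(\theta_s(x))=\tau_Q(E(\theta_s(fx)))=\tau(\theta_s(fx))=e^{-s}\tau_Q(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} \textup{(1)}]
Realize $\check\beta$ and $\theta$ as commuting Borel actions on a standard space $X$ with $C=L^\infty(X)$. Take $f$ with $\int f(g^{-1}x)\,dg=1$. The stabilizer of $x$ for $\check\beta$ is a $\theta$-invariant Borel function of $x$, so it is almost everywhere a fixed closed subgroup $G_0$. The integrable function $g\mapsto f(g^{-1}x)$ is left $G_0$-invariant, so $G_0$ is compact and $\Delta=1$ on $G_0$. Thus $\beta=\check\beta$ is trivial on $G_0$, and $G_0=\{e\}$ by faithfulness.

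The probability measure $\int f(g^{-1}x)\delta_{g^{-1}x}\,dg$ depends only on the orbit of $x$ and is carried by it. Hence the orbit space is countably separated, and $X\cong G\times Y$ with $G$ acting by translation.

Let $\alpha^1$ and $\alpha^2$ have module $\beta$. Put $\check\alpha^i_g=\tilde\alpha^i_g\circ\theta_{\log\Delta(g)}$ and $Q_i=\tilde M^{\check\alpha^i}$. We have just found an equivariant copy of $L^\infty(G)$ in the center $C$. By the imprimitivity theorem \cite[Section X.4]{T}, multiplication defines isomorphisms
\[ L^\infty(G)\ot Q_i\cong\tilde M. \]
Hence $Q_i$ is AFD of type $\II_\infty$ with center $C^{\check\beta}$. By Lemma \ref{trace}, it has a trace $\tau_i$ which is scaled by $\theta$ and satisfies $\tau=\tau_i\circ\int\check\alpha^i_g\,dg$. Theorem \ref{known} (b) gives a $\theta$-equivariant trace-preserving isomorphism $\pi:Q_1\to Q_2$ which is the identity on $C^{\check\beta}$.

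The automorphism $\Phi=\id\otimes\pi$ of $\tilde M$ is the identity on $C$ and is $\pi$ on $Q_1$. These two algebras generate $\tilde M$. Therefore $\Phi$ commutes with $\theta$ and intertwines $\check\alpha^1$ with $\check\alpha^2$, hence $\tilde\alpha^1$ with $\tilde\alpha^2$. It also preserves $\tau$. By Theorem \ref{known} (a), $\Phi=\tilde\sigma$ for an automorphism $\sigma$ of $M$. This $\sigma$ conjugates $\alpha^1$ to $\alpha^2$ and has trivial module.
\end{proof}

\subsection{Conservative modules}
For Theorem \ref{main1} (2), it is enough to show the following lemma.

\begin{lemm}\label{abelian}
If $\check\beta$ is conservative, there is an action $\alpha$ on $M$ with module $\beta$ such that $M^\alpha$ is diffuse and abelian.
\end{lemm}

\begin{proof}[Proof that Lemma \ref{abelian} implies Theorem \ref{main1} \textup{(2)}]
Let $\Sigma$ be a non-empty set of positive integers. Choose a partition of unity $(p_n)_{n\in\Sigma}$ in $M^\alpha$ by non-zero projections. Put $p=\sum_np_n\otimes q_n$, where $q_n\in B(\ell^2)$ projects onto the first $n$ coordinates. The projection $p$ is infinite, so there is $Y\in M\ot B(\ell^2,\C)$ with $Y^*Y=p$ and $YY^*=1$. Then $u_g=Y(\alpha_g\otimes\id)(Y)^*$ is a cocycle, and
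\[ M^{\alpha^u}\cong p(M^\alpha\ot B(\ell^2))p\cong\bigoplus_{n\in\Sigma}M^\alpha p_n\otimes M_n(\C). \]
Thus the conjugacy class of $\alpha^u$ determines $\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{abelian}]
\textbf{Step 1: the action.} For $0<\lambda\leq1$, let $D_\lambda$ be the factor generated by the CAR algebra over $L^2(G)\otimes\ell^2$ in the quasi-free state of covariance $\lambda/(1+\lambda)$. It is AFD, of type $\III_\lambda$ for $\lambda<1$ and of type $\II_1$ for $\lambda=1$ \cite{PS}. The left regular representation gives a state-preserving action of $G$ on $D_\lambda$. The GNS space is an antisymmetric Fock space, and by Fell's absorption principle the complement of the vacuum is contained in a multiple of the regular representation. Put
\[ D=D_{1/2}\ot D_{1/3}\ot(D_1^{\otimes\Z}\rtimes\Z),\qquad D_0=L(\Z)\subset D, \]
where $\Z$ acts by the shift. This is an AFD factor of type $\III_1$. Let $\varphi$ be its natural state, and let $\gamma$ be the diagonal action of $G$ which fixes $D_0$. The algebra $D_0$ lies in the centralizer of $\varphi$, and the representation $\gamma$ on $\mathcal K=L^2(D)\ominus L^2(D_0)$ is contained in a multiple of the regular representation.

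Let $N$ be the core of $C\ot D$, with trace $\tau$ and dual flow $\vartheta$. It is AFD of type $\II_\infty$ with center $C$, and $\vartheta$ is trivial on $C$. Using canonical extensions to $N$, put
\[ \bar\theta_s=(\theta_s\otimes\id)^\sim\circ\vartheta_s,\qquad\bar\alpha_g=(\beta_g\otimes\gamma_g)^\sim,\qquad\check\alpha_g=\bar\alpha_g\circ\bar\theta_{\log\Delta(g)}. \]
The flow $\bar\theta$ scales $\tau$ and restricts to $\theta$ on $C$. By Theorem \ref{known}, we may identify $(N,\tau,\bar\theta)$ with the core of $M$, compatibly with $C$. Then $\bar\alpha$ is the canonical extension of an action $\alpha$ on $M$ with module $\beta$, and $D_0\subset M^\alpha\subset N^{\check\alpha}$.

Let $\hat C\subset N_0\subset N$ be the cores of $C$ and $C\ot D_0$, formed with the restrictions of a product state $\mu\otimes\varphi$. They are abelian and globally invariant under $\bar\alpha$, $\bar\theta$ and $\vartheta$. The trace-preserving expectations $\mathcal E:N\to\hat C$ and $\mathcal E_0:N\to N_0$ commute with these actions, and $\mathcal E|_D=\varphi$. It suffices to show that $N^{\check\alpha}\subset N_0$.

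\textbf{Step 2: the action $\check\alpha$ on $\hat C$ has no non-zero integrable element.} Suppose that it has one. The projection $e$ of Subsection \ref{hopf} is fixed by $\vartheta$ and $\bar\theta$, so it is a $\theta$-invariant projection of $\hat C^\vartheta=C$. Thus $e=1$, and there is $f\geq0$ affiliated with $\hat C$ such that $\int\check\alpha_g(f)\,dg=1$. Apply Lemma \ref{trace} to $(\hat C,\tau,\vartheta)$ and $\check\alpha$. By Theorem \ref{known} (a), there is $b\in(\hat C^{\check\alpha})_+$ with $\int\vartheta_r(b)\,dr=1$. Then $f'=\int\vartheta_r(fb)\,dr$ is a function on the spectrum of $C$, and $\int\check\beta_g(f')\,dg=1$. This contradicts the assumption on $\check\beta$.

\textbf{Step 3.} Let $x\in N^{\check\alpha}$. Subtracting $\mathcal E_0(x)$, we may assume that $\mathcal E_0(x)=0$, and we must show that $x=0$. For $a\in D$, put $\Lambda(a)=\mathcal E(x^*a)$. Bessel's inequality for $\mathcal E$ gives $\sum_i|\Lambda(a_i)|^2\leq\|x\|^2$ whenever the $a_i\in D$ are orthonormal in $L^2(D)$. So $\Lambda$ extends to a bounded map $L^2(D)\to\hat C$, and $\check\alpha_g\circ\Lambda=\Lambda\circ\gamma_g$. For a normal state $\nu$ on $\hat C$, we can write $\nu(|\Lambda\eta|^2)=\langle\rho\eta,\eta\rangle$ with a positive operator $\rho$ of trace at most $\|x\|^2$.

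Embed $\mathcal K$ in $L^2(G)\otimes\ell^2$, and let $\eta$ be the projection to $\mathcal K$ of a vector $k\otimes\delta_j$ with $k\in C_c(G)$. Such vectors are total in $\mathcal K$, and there is $c_\eta$ with $\int|\langle\gamma_g\eta,\zeta\rangle|^2\,dg\leq c_\eta\|\zeta\|^2$ for all $\zeta$. Hence
\[ \nu\Big(\int\check\alpha_g(|\Lambda\eta|^2)\,dg\Big)=\int\langle\rho\gamma_g\eta,\gamma_g\eta\rangle\,dg\leq c_\eta\|x\|^2 \]
for every $\nu$. By Step 2, $\Lambda\eta=0$. So $\Lambda$ vanishes on $\mathcal K$. It vanishes on $D_0$ because $\mathcal E_0(x)=0$. Therefore $\mathcal E(x^*ac)=0$ for $a\in D$ and $c\in\hat C$. The products $ac$ span a weakly dense subspace of $N$, so $\mathcal E(x^*x)=0$ and $x=0$.
\end{proof}

\subsection{Small perturbations}
Let $\alpha$ be as in Theorem \ref{small}. In this subsection, a cocycle means a cocycle for $\alpha\otimes\id$ in $M\ot B(H)$, where $H$ is any non-zero separable Hilbert space. If $u$ and $v$ are cocycles over $H$ and $H'$, an element $x:u\to v$ means an element of $M\ot B(H,H')$, and we put
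\[ \gamma_t(x)=v_t\alpha_t(x)u_t^*,\qquad L(x)=\sup_{t\neq0}\frac{\|\gamma_t(x)-x\|}{|t|}. \]
Then $\gamma$ is a one-parameter group of isometries. The seminorm $L$ is weak* lower semicontinuous, $L(x^*)=L(x)$, and $L(xy)\leq L(x)\|y\|+\|x\|L(y)$.

Since $M$ is infinite, there is a unitary $Y\in M\ot B(H,\C)$. Then $u'_t=Yu_t\alpha_t(Y)^*$ is a cocycle in $M$, and $Y:u\to u'$ has $L(Y)=0$. So any given cocycle may be assumed to lie in $M$.

\begin{lemm}\label{iso}
For any cocycles $u,v$ and any $\ep>0$, there is an isometry $x:u\to v$ with $L(x)\leq\ep$.
\end{lemm}

\begin{proof}[Proof that Lemma \ref{iso} implies Theorem \ref{small}]
Let $u^\infty$ be the sum of countably many copies of $u$. Take an isometry $x:u^\infty\to v$ with $L(x)\leq\ep/8$. The shift is a unitary $I:u^\infty\oplus u\to u^\infty$ with $L(I)=0$. Then
\[ y=(1-xx^*,\ 0)+xI(x^*\oplus1):v\oplus u\to v \]
is a unitary with $L(y)\leq\ep/2$. In the same way we get a unitary $y':v\oplus u\to u$ with $L(y')\leq\ep/2$. For $v=1$, the unitary $w=y'y^*$ satisfies $\|u_t\alpha_t(w)-w\|\leq\ep|t|$. By Subsection \ref{cocycles}, $w^*\cdot u=u^h$ with $\|h\|\leq\ep$.
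\end{proof}

We first prove a version of Lemma \ref{iso} in the strong topology.

\begin{lemm}\label{weak}
For any cocycles $u,v$, there are contractions $V_k:u\to v$ such that $L(V_k)\to0$, and $V_k^*V_k\to1$ and $V_k^*\to0$ strongly.
\end{lemm}
\begin{proof}
Assume that $u$ and $v$ lie in $M$, and put $\|x\|^\sharp=(\|x\xi\|^2+\|x^*\xi\|^2)^{1/2}$. Let $\ep>0$. Choose a smooth probability density $g$ with $\|g'\|_1\leq\ep$, supported in some $[-R,R]$, and put $S=8R/\ep^2$.

If $s_j\in M$ are isometries with orthogonal ranges, then $\gamma_r(s_j)^*\to0$ strongly for each $r$. So there is an isometry $s$ with $S^{-1}\int_0^S\|\gamma_r(s)^*\xi\|^2\,dr\leq\ep^2$. Consider the profile given by $F(r)=\gamma_r(s)$ for $0\leq r<S$, and put $X=X(F)$. We have $\gamma_t(F(r-t))=F(r)$ outside a set of measure at most $|t|$ in each period. By Lemma \ref{tower},
\[ \Lim\|X\xi\|=1,\qquad\Lim\|X^*\xi\|\leq\ep,\qquad\Lim\|\gamma_t(X)-X\|^\sharp\leq\ep\quad(|t|\leq R). \]
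The contraction $V=\int g(t)\gamma_t(X)\,dt$ satisfies $L(V)\leq\ep$. For suitable $m$ and $n$, we have $\|V\xi\|\geq1-2\ep$ and $\|V^*\xi\|\leq3\ep$. Now let $\ep\to0$ and use that $\xi$ is cyclic for $M'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{iso}]
Assume that $u$ and $v$ lie in $M$. We construct cocycles $c^n$ and isometries $Y_n=\binom{x_n}{s_n}:u\to v\oplus c^n$ with
\[ L(Y_n)\leq(1-2^{-n})\ep,\qquad\|s_n\xi\|\leq2^{-n},\qquad\|(x_{n+1}-x_n)\xi\|\leq2^{1-n}. \]
Start with $c^0=u$, $x_0=0$ and $s_0=1$. Given $Y_n$, take $V_k:c^n\to v$ as in Lemma \ref{weak}, and consider the row
\[ b_k=(1-V_kV_k^*,\ V_k):v\oplus c^n\to v. \]
It is a contraction, since $(1-a)^2+a\leq1$ for $0\leq a\leq1$. We have $L(b_k)\to0$. From $V_k^*\to0$ and $V_k^*V_k\to1$ we get $\|b_k\zeta\|\to\|\zeta\|$ for every vector $\zeta$.

Fix $\lambda\in(0,1)$ with $1-\lambda^2<4^{-n-1}$. Put $c^{n+1}=v\oplus c^n$ and
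\[ R_k=\binom{\lambda b_k}{(1-\lambda^2b_k^*b_k)^{1/2}}:v\oplus c^n\to v\oplus c^{n+1}. \]
This is an isometry. As $\lambda<1$, the power series of the square root shows that $L(R_k)\to0$. Put $Y_{n+1}=R_kY_n$. Then
\begin{gather*}
\|s_{n+1}\xi\|^2=1-\lambda^2\|b_kY_n\xi\|^2\longrightarrow1-\lambda^2\quad(k\to\infty),\\
\|(x_{n+1}-x_n)\xi\|\leq(1-\lambda)+\|V_k^*x_n\xi\|+\|s_n\xi\|.
\end{gather*}
So all three conditions hold for large $k$.

The contractions $x_n$ converge strongly to some $x$ with $L(x)\leq\ep$ and $\|x\xi\|=1$. Since $\xi$ is separating, $x^*x=1$.
\end{proof}

\subsection{Fixed point algebras}
Let $\alpha$ be as in Theorem \ref{wild}, and put $\beta=\md(\alpha)$. Represent an AFD algebra $P$ standardly on $H$, so that $P'$ is AFD too. Put $B=M\ot B(H)$ and $A=M\ot P'$, and write $\alpha$ also for $\alpha\otimes\id$. Let $\mathcal Z$ be the closure of $\{W\cdot1\mid W\in U(A)\}$ in the space of cocycles in $B$. Theorem \ref{wild} (1) follows from the next lemma, by transporting a cocycle to $M$ with a unitary of $M\ot B(H,\C)$.

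\begin{lemm}\label{generic}
The set of $u\in\mathcal Z$ with $B^{\alpha^u}=1\otimes P$ is comeager in $\mathcal Z$.
\end{lemm}

Let $\mathcal N$ be the space of hermitian functionals in $B_*$ which vanish on $1\otimes P$. We reduce Lemma \ref{generic} to the following averaging lemma.

\begin{lemm}\label{average}
For $\Psi\in\mathcal N$, $K>0$ and $\ep>0$, there are $J\geq1$ and $v_0,\dots,v_{J-1}\in U(A)$ with
\[ \Big\|\frac1J\sum_{k<J}\Psi\circ\alpha_{kK}\circ\Ad v_k\Big\|<\ep. \]
\end{lemm}

\begin{proof}[Proof that Lemma \ref{average} implies Lemma \ref{generic}]
For $\psi\in\mathcal N$, put $q_\psi(u)=\|\psi|_{B^{\alpha^u}}\|$. By \eqref{mean}, $q_\psi$ is upper semicontinuous. Every $\alpha^u$ with $u\in\mathcal Z$ fixes $1\otimes P$, and $\mathcal N$ is separable. By Baire's theorem, it suffices to show that each set $\{q_\psi<\ep\}$ is dense. Since $q_\psi(W\cdot u)=q_{\psi\circ\Ad W}(u)$ and $\psi\circ\Ad W\in\mathcal N$ for $W\in U(A)$, it suffices to show that $1$ lies in the closure of each such set.

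Fix a large $K$, and apply Lemma \ref{average} to $\Psi=K^{-1}\int_0^K\psi\circ\alpha_r\,dr$. Put $S=JK$. Define a profile by $F(r)=\alpha_r(v_k)$ for $kK\leq r<(k+1)K$, $0\leq k<J$, and put $W=W(F)$. We have $F(r)=\alpha_t(F(r-t))$ outside a proportion at most $|t|/K$ of each period. By Lemma \ref{tower},
\begin{equation}\label{near}
\Lim d(W\cdot1,1)^2\leq\int e^{-|t|}\frac{4|t|}K\,dt=\frac8K.
\end{equation}

Next we estimate $q_\psi(W\cdot1)$, which is the supremum of $|\psi(WxW^*)|$ over the contractions $x\in B^\alpha$. Fix $m$ and put $w_j=F(r_j)$. By Lemma \ref{tower} (a), the following holds as $n\to\infty$, uniformly in $x$:
\begin{align*}
\psi(WxW^*)&=\sum_{j,j'}\psi(e_jw_jxw_{j'}^*e_{j'})+o(1)=\sum_j\psi(w_je_jxe_jw_j^*)+o(1)\\
&=\sum_j\psi(w_j\alpha_{r_j}(e_0xe_0)w_j^*)+o(1)=\Phi_m(e_0xe_0)+o(1),
\end{align*}
where $\Phi_m=\sum_j\psi\circ\Ad w_j\circ\alpha_{r_j}$. The terms with $j\neq j'$ disappear because $\|[e_j,\psi]\|\to0$, and the third equality uses $\alpha_{r_j}(x)=x$. Write $\Phi_m=\langle\,\cdot\,\zeta,\zeta'\rangle$ with $\|\zeta\|\|\zeta'\|=\|\Phi_m\|$. Then $|\Phi_m(e_0xe_0)|\leq\|e_0\zeta\|\|e_0\zeta'\|\to\|\Phi_m\|/m$. Hence
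\[ \limsup_{n\to\infty}q_\psi(W\cdot1)\leq\|\Phi_m\|/m. \]
On the $k$-th block we have $\Ad F(r)\circ\alpha_r=\alpha_r\circ\Ad v_k$. So $\Phi_m/m$ is a Riemann sum, which converges in norm to $J^{-1}\sum_k\Psi\circ\alpha_{kK}\circ\Ad v_k$. Thus $q_\psi(W\cdot1)<\ep$ for large $m$ and then large $n$. Together with \eqref{near}, this proves the claim.
\end{proof}

Conservativity enters only through the next lemma. The estimate in its first paragraph is known in ergodic theory (see \cite{Sa}).

\begin{lemm}\label{major}
Let $\varphi$ be a normal state on $M$, and let $K,\delta>0$. There are $J\geq1$, $\omega\in M_*^+$ and $w_0,\dots,w_{J-1}\in U(M)$ such that $\omega(1)\leq\delta J$ and $\varphi\circ\alpha_{kK}\circ\Ad w_k\leq\omega$ for all $k<J$.
\end{lemm}
\begin{proof}
Identify $C_*$ with $L^1(X)$. The map $T\chi=\chi\circ\beta_K$ is an isometric lattice automorphism, and it extends to all non-negative measurable functions. Put $f=\hat\varphi$ and $\chi_J=\max_{0\leq k<J}T^kf$. Since $\chi_{J+1}=\max(f,T\chi_J)$,
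\[ \|\chi_{J+1}\|-\|\chi_J\|=\int(f-T\chi_J)_+\longrightarrow\int f_0,\qquad f_0:=\Big(f-\sup_{k\geq1}T^kf\Big)_+. \]
The function $g=\sup_{k\geq0}T^kf$ satisfies $g=f_0+Tg$, so $\sum_{k\geq0}T^kf_0\leq g$. On $\{f_0>0\}$ we have $g=f<\infty$. On the other hand, $\beta_K$ is conservative, so the sum is infinite almost everywhere on this set by Hopf's theorem \cite[Chapter 1]{A}. Hence $f_0=0$ and $\|\chi_J\|=o(J)$.

Each $T^kf$ satisfies $\chi\circ\theta_s\geq e^{-s}\chi$ for $s\geq0$, and so does their maximum. By Theorem \ref{HS}, $\chi_J=\hat\omega_0$ for some $\omega_0\in M_*^+$. Since $T^kf\leq\hat\omega_0$, the same theorem gives unitaries $w_k$ with
\[ \|\omega_0-\varphi\circ\alpha_{kK}\circ\Ad w_k\|\leq\omega_0(1)-1+2/J. \]
The functional on the left takes the value $\omega_0(1)-1$ at $1$. So its negative part $\nu_k$ has norm at most $1/J$. Then $\omega=\omega_0+\sum_k\nu_k$ dominates every $\varphi\circ\alpha_{kK}\circ\Ad w_k$, and $\omega(1)\leq\|\chi_J\|+1=o(J)$.
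\end{proof}

\begin{proof}[Proof of Lemma \ref{average}]
Put $\eta=\ep/4$. We first claim that there are $y_1,\dots,y_q\in U(A)$ with $\|q^{-1}\sum_i\Psi\circ\Ad y_i\|<\eta$. If not, the Hahn--Banach theorem gives $x\in B$ such that $\mathrm{Re}\,\Psi\geq1$ on the weak* closed convex hull $\mathcal C$ of $\{yxy^*\mid y\in U(A)\}$. Apply Dixmier's approximation theorem successively to the matrix entries of $x$, which lie in the factor $M$. By compactness, $\mathcal C$ meets $1\otimes B(H)$. Averaging over an increasing sequence of finite dimensional algebras which generate $P'$, we see that $\mathcal C$ meets $1\otimes P$. This is impossible, since $\Psi$ vanishes there.

Fix faithful normal states $\varphi$ on $M$ and $\varphi_0$ on $B(H)$. The hermitian functionals which lie between two multiples of $\varphi\otimes\varphi_0$ are norm dense among the hermitian elements of $B_*$. So there are $c>0$ and $\Psi_i$ with
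\[ \|\Psi_i-\Psi\circ\Ad y_i\|<\eta,\qquad-c\,\varphi\otimes\varphi_0\leq\Psi_i\leq c\,\varphi\otimes\varphi_0. \]
Their mean $\bar\Psi$ has norm less than $2\eta$. Apply Lemma \ref{major} with $\delta=(\eta/2c)^2$, and put
\[ \Omega=\omega\otimes\varphi_0,\qquad\Phi_{k,i}=(\Psi_i+c\,\varphi\otimes\varphi_0)\circ\alpha_{kK}\circ\Ad(w_k\otimes1). \]
Then $0\leq\Phi_{k,i}\leq2c\,\Omega$ and $\Phi_{k,i}(1)\leq2c$. In the GNS representation of $\Omega$, write $\Phi_{k,i}=\langle\,\cdot\,b_{k,i}\xi_\Omega,\xi_\Omega\rangle$, with $b_{k,i}$ in the commutant and $0\leq b_{k,i}\leq2c$. Then
\[ \|b_{k,i}\xi_\Omega\|^2\leq2c\,\Phi_{k,i}(1)\leq4c^2. \]
Let $\bar b_k$ be the mean of $b_{k,i}$ over $i$. Choose indices $i_k$ independently and uniformly at random. The expectation of $\|\sum_k(b_{k,i_k}-\bar b_k)\xi_\Omega\|^2$ is at most $4c^2J$. So for some choice of the indices,
\[ \Big\|\sum_{k<J}(\Psi_{i_k}-\bar\Psi)\circ\alpha_{kK}\circ\Ad(w_k\otimes1)\Big\|\leq2c\sqrt J\,\|\xi_\Omega\|\leq2cJ\sqrt\delta=\eta J. \]
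The unitaries $v_k=\alpha_{-kK}(y_{i_k})(w_k\otimes1)\in A$ now give an average of norm less than $\eta+2\eta+\eta=\ep$.
\end{proof}

\subsection{Non-classification}
Let $\alpha$ be as in Theorem \ref{wild}. Theorem \ref{small}, applied to the flows $\alpha^u$, shows that every $U(M)$-orbit in $Z^1(\alpha)$ is dense. In particular, Lemma \ref{generic} with $P=\C$ says that $\alpha^u$ is ergodic for a comeager set of $u\in Z^1(\alpha)$.

\begin{lemm}\label{meager}
For any flow $\gamma$ on $M$, the set of $u\in Z^1(\alpha)$ such that $\alpha^u$ is conjugate to $\gamma$ is meager.
\end{lemm}
\begin{proof}
We may assume that $\gamma$ is ergodic. Then its eigenoperators are multiples of unitaries. The eigenunitaries form a Polish group, and the eigenvalue map to $\R$ is a continuous homomorphism whose kernel is the circle. If its image were not meager, the map would be onto and open, and the extension would split. By Landstad's theorem, $M$ would then be a crossed product of $M^\gamma=\C$ by $\R$, which is abelian. So the eigenvalues form a meager set.

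Hence there are $K_n\to\infty$ such that $\gamma$ has no non-zero eigenvalue in $(2\pi/K_n)\Z$. Fourier expansion of the periodic flow on $M^{\gamma_{K_n}}$ shows that $\gamma_{K_n}$ is ergodic. By \eqref{mean} and separability, there are integers $J_n$ such that $\|J_n^{-1}\sum_{j<J_n}\psi\circ\gamma_{jK_n}\|\to0$ for all $\psi\in M_*$ with $\psi(1)=0$. Fix such a $\psi$ of norm $1$, and put
\[ f_n(u)=\Big\|\frac1{J_n}\sum_{j<J_n}\psi\circ\alpha^u_{jK_n}\Big\|. \]
These functions are continuous, and $f_n(u)\to0$ whenever $\alpha^u$ is conjugate to $\gamma$. So it suffices to show that the $G_\delta$ set $\{u\mid f_n(u)>1/2\text{ for infinitely many }n\}$ is dense.

Let $\lambda$ be the regular representation of $\R$. The set of $u$ for which $\alpha^u$ is conjugate to $\alpha\otimes\Ad\lambda$ contains an orbit, so it is dense. For such $u$, the algebra $M$ contains a copy of $L^\infty(\R)$ on which $\alpha^u$ acts by translation. Take $e=1_{[-R,R]}$ with $\|\psi-\psi(e\cdot e)\|<1/4$. If $K_n>2R$, the translates of $\psi(e\cdot e)$ by multiples of $K_n$ are carried by mutually orthogonal projections. Their average then has norm $\|\psi(e\cdot e)\|>3/4$, and $f_n(u)>1/2$.
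\end{proof}

For $u\in Z^1(\alpha)$ and open neighborhoods $\mathcal U$ of $u$ and $\mathcal V$ of $1\in U(M)$, the \emph{local orbit} of $u$ consists of the points reached from $u$ by finitely many steps from $\mathcal V$ without leaving $\mathcal U$.

\begin{lemm}\label{local}
Every local orbit is somewhere dense.
\end{lemm}
\begin{proof}
Replacing $\alpha$ by $\alpha^u$, we may assume that $u=1$. Choose $\ep>0$ such that $\mathcal U$ contains the open $d$-ball of radius $\ep$ around $1$ and $\mathcal V$ contains $\{w\mid\|(w-1)\xi\|<\ep\}$. We show that any $v$ with $d(v,1)<\ep$ lies in the closure of the local orbit.

Fix an integer $q>4/\ep^2$ and a large $S$. For $0\leq i\leq q$, define a profile by $F_i(r)=v_r$ on $[0,iS/q)$ and $F_i(r)=1$ on $[iS/q,S)$. Put $W_i=W(F_i)$, with $W_0=1$. Since $v_r\alpha_t(v_{r-t})^*=v_t$, the element $F_i(r)\alpha_t(F_i(r-t))^*$ is $v_t$ or $1$ outside a set of measure at most $2|t|$ in each period. For $i=q$ it is $v_t$ outside such a set. Lemma \ref{tower} gives
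\begin{gather*}
\Lim\|(W_{i+1}W_i^*-1)\xi\|^2\leq4/q<\ep^2,\\
\Lim d(W_i\cdot1,1)^2\leq d(v,1)^2+16/S,\qquad\Lim d(W_q\cdot1,v)^2\leq16/S.
\end{gather*}
So for large $S$ and suitable $m,n$, the point $W_q\cdot1$ is in the local orbit and is as close to $v$ as we like.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild} \textup{(2)}]
The $U(M)$-orbits are dense, and they are meager by Lemma \ref{meager}. With Lemma \ref{local}, this says that the action is turbulent. By Hjorth's theorem \cite[Theorem 3.18]{Hj}, any Borel map to countable structures which sends each orbit into one isomorphism class sends a comeager set into one isomorphism class. By Lemma \ref{meager}, no such map is a reduction of conjugacy.
\end{proof}

\section{Remarks and Examples}

\begin{exam}
If $G$ is compact, then $\check\beta=\beta$ is always dissipative. So Theorem \ref{main1} gives uniqueness up to conjugacy, in agreement with \cite{I}.

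If $M$ is of type $\II_\infty$, a faithful module is an injective continuous homomorphism $G\to\R$. It is dissipative exactly when $G$ is trivial, $\Z$ or $\R$. Thus the uniqueness theorems for trace-scaling automorphisms and trace-scaling flows are the only ones of their kind. For example, every faithful scaling character of $\Z^2$ or $\mathbf Q$ belongs to continuum many non-conjugate actions.
\end{exam}

\begin{exam}
Let $M$ be the AFD factor of type $\III_0$ with a given flow of weights $\theta$. The module $\beta=\theta$ is faithful and conservative. So Theorem \ref{main2} (2) applies, also when $\theta$ has no invariant measure, a case which \cite[Section 5.2]{Sh} does not cover. If instead $\theta$ is an ergodic skew product on $\R\times Y$ and $\beta$ is the translation of the first coordinate, then there is only one flow with module $\beta$ up to conjugacy.
\end{exam}

\begin{rema}
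In the dissipative case, the proof of Theorem \ref{main1} (1) shows that $M^{\alpha^i}=Q_i^\theta$ is an infinite factor with flow of weights $(C^{\check\beta},\theta)$. Hence a faithful flow $\beta$ is the module of an ergodic flow if and only if it is conservative.
\end{rema}

\begin{rema}
Theorem \ref{small} needs a hypothesis beyond full Connes spectrum. Let $\alpha$ be the modular flow of a faithful normal state $\varphi$ on a factor of type $\III_1$. Each $w\cdot u^h$ is the Connes cocycle of a bounded functional with respect to $\varphi$. So the cocycle of an infinite weight is not of this form.
\end{rema}

\section{Appendix}
We prove two technical statements from Section 2.

\subsection{Proof of Lemma \ref{tower}}
Fix a free ultrafilter $\omega$. Let $B_\omega\subset B^\omega$ be the central sequence algebra and the Ocneanu ultrapower (see \cite[Section 2]{MT}). The sequence $(z_n\otimes1)$ is centralizing, since product functionals are total in $B_*$. It defines a unitary $z\in B_\omega$ with $\alpha_t(z)=e^{-2\pi it/S}z$. The trace $\tau_\omega$ of $B_\omega$ is $\alpha$-invariant, so $\tau_\omega(z^k)=0$ for $k\neq0$. Hence the spectral measure $E$ of $z$, regarded as a measure on $\R/S\Z$, satisfies $\tau_\omega(E(I))=|I|/S$ and $\alpha_t(E(I))=E(I+t)$. Squeezing the indicator of an arc between continuous functions, we see that $(e_j^{m,n})_n$ represents $E([r_j,r_{j+1}))$.

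For a $B$-valued step function $f$ with values $f_i$ on arcs $I_i$, put $\Theta(f)=\sum_if_iE(I_i)$. As $B_\omega$ commutes with $B$, the map $\Theta$ is a $*$-homomorphism which is the identity on constants. It satisfies $\alpha_t(\Theta(f))=\Theta(\alpha_t\circ f(\,\cdot-t))$, and any sequence representing $\Theta(f)$ tends weakly to $S^{-1}\int_0^Sf$ along $\omega$.

Let $F_m$ be the step function equal to $F(r_j)$ on $[r_j,r_{j+1})$. Both $X(F)$ and $W(F)$ represent $\Theta(F_m)$. This proves (a), and also (b) with $F_m$ in place of $F$, for limits along $\omega$. Since $\omega$ is arbitrary, these hold for $n\to\infty$. Finally, $F_m\to F$ strongly* almost everywhere, and dominated convergence gives (b). \qed

\subsection{The metric on the space of cocycles}
Locally uniform strong convergence clearly implies convergence for $d$. Conversely, suppose that $d(u^n,v)\to0$. It suffices to find a subsequence which converges locally uniformly. Passing to a subsequence, we have $u^n_t\to v_t$ strongly for almost every $t$. Replacing $\alpha$ by $\alpha^v$ and $u^n$ by $u^nv^*$, we may assume that $v=1$. Let $U_t$ be the standard implementation of $\alpha_t$. From $u_t-1=(u_{t+s}-1)-u_t\alpha_t(u_s-1)$ we get, for every vector $\zeta$,
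\[ \|(u^n_t-1)\zeta\|\leq\int_0^1\big(\|(u^n_{t+s}-1)\zeta\|+\|(u^n_s-1)U_{-t}\zeta\|\big)\,ds. \]
The set $\{U_{-t}\zeta\mid|t|\leq R\}$ is compact. So the right side tends to $0$ uniformly for $|t|\leq R$, by dominated convergence. \qed

\end{document}
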